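\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{The Carleson--Hunt theorem in fractal $L^{p}$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study pointwise convergence of the orthogonal Fourier series which Jorgensen and Pedersen found for singular self-affine measures $\mu$. For the Cantor measure of scale four, with the frequencies $0,1,4,5,16,\dots$ taken in increasing order, we prove that the Fourier series of every $f\in L^p(\mu)$, $p>1$, converges $\mu$-almost everywhere. The same holds in Antonov's class $L\log L\log\log\log L$. For a general affine system in $\mathbb R^\nu$, we introduce a number $\rho$ which measures the off-diagonal growth of the Dirichlet kernels. The convergence theorem holds if $\rho<1$, and it fails for some $p>1$ if $\rho>1$. We have $\rho<1$ for the Cantor measures of all even scales $R\ge4$, and for every system once its matrix is sufficiently dilated. The choice of frequencies matters: the scale-four measure has another orthonormal basis of exponentials in which an $L^2$ function has an almost everywhere divergent series.
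\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: Convergence on Fractals}

Write $e_\lambda(x)=e^{i2\pi\lambda\cdot x}$. For Lebesgue measure on $[0,1]$, the functions $e_n$, $n\in\mathbb Z$, form an orthonormal basis, so the Fourier series of $f\in L^2$ converges to $f$ in norm. Luzin asked whether it also converges almost everywhere. Carleson \cite{Car66} proved that it does, Hunt \cite{Hun68} extended this to $L^p$ for $p>1$, and Antonov \cite{Ant96} extended it to $L\log L\log\log\log L$. Walsh series were treated by Billard \cite{Bil67} and Sj\"olin \cite{Sjo69}.

Jorgensen and Pedersen \cite{JoPe98} discovered that a singular continuous measure $\mu$ may also have an orthonormal basis $\{e_\lambda:\lambda\in P\}$. The set $P$ is then called a \emph{spectrum}. Much is now known about which fractal measures have such expansions; see, e.g., \cite{LaWa02}, \cite{Dai12}, \cite{DHL19} and \cite{DLT26}. Our subject is Luzin's question for these bases: does the series represent the function pointwise?

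Earlier work concerns a lacunary subsequence of the partial sums. The spectrum is an increasing union of blocks $P_n$ of exponentially growing size, and one considers the sum $Q_nf$ over $P_n$. For the Cantor measures of even scale $R\geq4$, Strichartz \cite{Str06} proved that $Q_nf\to f$ uniformly when $f$ is continuous. For $R\ge6$ he also proved almost everywhere convergence of $Q_nf$ for integrable $f$, and the case $R=4$ was recently settled by Tang and Wu \cite{TaWu26}. For other self-similar spectra the block sums can diverge \cite{DHS14}, \cite{PaAi23}. We know of no earlier almost everywhere theorem for the \emph{full} sequence of partial sums in an orthonormal basis of exponentials for a singular continuous measure.

We prove such a theorem, in the whole range of Hunt and Antonov. It is stated for the original example in Section \ref{S2}, and for affine systems in $\mathbb R^\nu$ in Section \ref{S3}. The hypothesis is that an exponent $\rho$, defined from the Dirichlet kernels, is less than $1$. This is sharp except possibly at $\rho=1$, a value which we do not settle. Sections \ref{S4} and \ref{S5} contain the proof, and Section \ref{S6} verifies the hypothesis in examples. Section \ref{S7} gives the divergence results. Section \ref{S8} shows that, in $L^2$, the block sums converge almost everywhere whatever the value of $\rho$.

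The plan of the proof is that of Carleson and Hunt. One selects the large local Fourier coefficients of $f$ at a sequence of thresholds, and cuts each partial sum into pieces which involve only one selected frequency. The Dirichlet kernels here have no closed form, and we use no pointwise decay for them. Instead we derive both the spatial and the frequency localization from one integral bound, of the kind first used by Strichartz \cite{Str06}. We then expand the kernels in martingale blocks, in the spirit of Figiel \cite{Fig90}. The classical Carleson theorem is not used.

\section{A Model Case: Scale Four}\label{S2}

Let $\mu$ be the distribution of $x=\frac12\sum_{k\ge0}\epsilon_k4^{-k}$, where the $\epsilon_k\in\{0,1\}$ are independent and uniformly distributed. By \cite[Theorem 3.4]{JoPe98}, the set
\[
P=\{l_0+4l_1+4^2l_2+\cdots:l_i\in\{0,1\},\text{ finite sums}\}=\{0,1,4,5,16,17,\dots\}
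\]
is a spectrum for $\mu$. Put $\hat f(\lambda)=\int f\bar e_\lambda\,d\mu$ and
\[
s_tf=\sum_{\lambda\in P,\ \lambda\le t}\hat f(\lambda)e_\lambda .
\]
We say that $f$ belongs to $L\log L\log\log\log L$ if
\[
\int|f|\log(e+|f|)\log\log\log(20+|f|)\,d\mu<\infty .
\]

\begin{theorem}\label{Thm4}
For $1<p<\infty$ we have $\|\sup_t|s_tf|\|_{L^p(\mu)}\le C_p\|f\|_{L^p(\mu)}$. For $f\in L^p(\mu)$, the sums $s_tf$ converge to $f$ in norm and $\mu$-almost everywhere as $t\to\infty$. Almost everywhere convergence holds also for $f\in L\log L\log\log\log L$.
\end{theorem}

The classical theorems say nothing here, since $\mu$ is carried by a Lebesgue null set. Nor is the basis a Walsh system. Its generators
\[
e_{4^k}(x)=(-1)^{\epsilon_k}\exp\Big(i\pi\sum_{j>k}\epsilon_j4^{k-j}\Big)
\]
depend on all the later digits, and the second factor does not tend to $1$ as $k\to\infty$.

\section{Ordered Frequencies and Fractal Dirichlet Kernels}\label{S3}

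We adopt the axioms of \cite[Section 9]{JoPe98}. Let $R$ be a real $\nu\times\nu$ matrix whose eigenvalues all have modulus greater than $1$. Let $B,L\subset\mathbb R^\nu$ each have $N\ge2$ elements, with $0\in L$, and assume
\begin{gather}
R^nb\cdot l\in\mathbb Z\qquad(n\ge1,\ b\in B,\ l\in L),\label{comp}\\
N^{-1/2}\big(e^{i2\pi b\cdot l}\big)_{b\in B,\,l\in L}\ \text{ is unitary.}\label{had}
\end{gather}
We write $a\lesssim b$ for $a\le Cb$, where $C$ depends only on $(R,B,L)$. Fix $0<\theta<1$ with $\|R^{-n}\|\lesssim\theta^n$.

Give $\Omega=B^{\mathbb N_0}$ the uniform product measure, written $|E|$ or $dx$, and let $\tau$ be the shift. The self-affine measure $\mu$ is the image of this measure under $\pi(x)=\sum_{k\ge0}R^{-k}x_k$. Composition with $\pi$ preserves distribution functions and Fourier coefficients. We may therefore work on $\Omega$, and we write $e_t(x)$ for $e_t(\pi x)$.

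The \emph{cylinder} $I_k(x)=\{y:y_i=x_i\text{ for }i<k\}$ has \emph{level} $\ell(I_k(x))=k$. The average of $g$ over a cylinder $I$ is $\av gI$, and $E_kg(x)=\av g{I_k(x)}$. For $k<0$ we set $I_k(x)=\Omega$ and $E_k=E_0$. A function is \emph{of level $k$} if it is constant on each $I_k(x)$.

The frequencies are
\[
P_n=\Big\{\lambda=\sum_{i<n}R^{*i}\lambda_i:\lambda_i\in L\Big\},\qquad P=\bigcup_nP_n .
\]
By (\ref{comp}), $e_{R^{*i}l}=e_l\circ\tau^i$. Suppose that the digit sequences of $\lambda$ and $\eta$ first differ at the index $k$. Then $e_\lambda\bar e_\eta$ is a product of functions of the separate coordinates of $x$, and its $k$th factor $e^{i2\pi(\lambda_k-\eta_k)\cdot x_k}$ has mean zero by (\ref{had}). So the digits $\lambda_i$ are unique and the $e_\lambda$ are orthonormal.

For each $n$, fix a linear order $<_n$ on $L$. Declare $\lambda\prec\eta$ if $\lambda_n<_n\eta_n$ at the largest index $n$ where the digits differ. A \emph{segment} is a set $\Gamma=\{\xi\in P:\lambda\preceq\xi\preceq\eta\}$ with $\lambda,\eta\in P$. Segments are finite, and each $P_n$ is a segment. Put
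\[
S_\Gamma f=\sum_{\lambda\in\Gamma}\hat f(\lambda)e_\lambda,\qquad S^*f=\sup_\Gamma|S_\Gamma f|,\qquad Q_n=S_{P_n}.
\]
The Fourier series \emph{converges} if $S_\Gamma f$ has a limit as $\Gamma$ increases to $P$. In Section \ref{S2}, $\prec$ is the usual order of the integers.

With $\chi_L(z)=N^{-1}\sum_{l\in L}e^{i2\pi l\cdot z}$, the kernel of $Q_n$ is
\begin{equation}\label{kernel}
K_n(x,y)=\sum_{\lambda\in P_n}e_\lambda(x)\overline{e_\lambda(y)}=\prod_{k<n}N\chi_L(\pi\tau^kx-\pi\tau^ky).
\end{equation}
Note that $|K_n|$ is symmetric in $x$ and $y$. We define
\begin{equation}\label{rho}
w_n=\sup_x\int_{y_0\ne x_0}|K_n(x,y)|\,dy,\qquad\rho=\limsup_{n\to\infty}w_n^{1/n}.
\end{equation}

\begin{lemma}\label{Loc}
If $\rho<1$, there are $\gamma<1$ and $C_0\geq1$ with the following properties.
\begin{enumerate}
\item $\int|K_n(x,y)|\,dy\lesssim1$, and $\int_{y\notin I_k(x)}|K_n(x,y)|\,dy\lesssim\gamma^{n-k}$ for $k\le n$.
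\item If $\lambda,\eta\in P$ differ in a digit of index at least $\ell(I)+d$, where $d\geq0$, then $|\av{e_\lambda\bar e_\eta}I|\le C_0\gamma^d$.
\item The span of the $e_\lambda$, $\lambda\in P$, is dense in $L^p(\Omega)$ for $p<\infty$. In particular $P$ is a spectrum for $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\rho<\gamma<1$. By (\ref{kernel}), $|K_n(x,y)|\le N^i|K_{n-i}(\tau^ix,\tau^iy)|$. So the points $y$ which first differ from $x$ at the index $i<n$ contribute at most $w_{n-i}\lesssim\gamma^{n-i}$ to the integral. The cylinder $I_n(x)$ contributes at most $1$. This gives (1).

For (2), let $n=\ell(I)+d$, and let $Q$ be the projection onto the frequencies which agree with $\lambda$ at all indices $\ge n$. Its kernel has modulus $|K_n|$, and $Qe_\lambda=e_\lambda$, $Qe_\eta=0$. Hence
\[
\Big|\int_Ie_\lambda\bar e_\eta\Big|=\big|\langle(1_IQ-Q1_I)e_\lambda,e_\eta\rangle\big|\le2\int_I\int_{\Omega\setminus I}|K_n|\lesssim\gamma^d|I|.
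\]

Finally, $Q_n1=1$ and (1) show that $Q_ng\to g$ uniformly for every $g$ of finite level. This gives (3).
\end{proof}

\begin{theorem}\label{Main}
Let $(R,B,L)$ satisfy \textup{(\ref{comp})--(\ref{had})}.
\begin{enumerate}
\item Suppose $\rho<1$. Then $S^*$ is bounded on $L^p(\mu)$ for $1<p<\infty$, and the Fourier series of $f\in L^p(\mu)$ converges to $f$ in norm. The Fourier series of every $f\in L\log L\log\log\log L$, and so of every $f\in L^p(\mu)$ with $p>1$, converges to $f$ almost everywhere.
\item Suppose $\rho>1$. Then for every $p>1$ close enough to $1$ there is $f\in L^p(\mu)$ with $\sup_n|Q_nf|=\infty$ on a set of positive measure.
\end{enumerate}
\end{theorem}

\begin{remark}
(\emph{The three cases}) Section \ref{S6} gives systems with $\rho<1$. Dutkay, Han and Sun \cite{DHS14} found self-similar spectra whose Dirichlet kernels have exponentially growing $L^1$ norms. For these $\rho>1$, since $\int|K_n(x,y)|\,dy\le1+\sum_{k\le n}w_k$. Ordinary Fourier series arise from $R=3$, $B=\{0,\frac13,\frac23\}$, $L=\{-1,0,1\}$. There $1\lesssim w_n\lesssim n$, so $\rho=1$.
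\end{remark}

\begin{remark}
(\emph{The endpoint}) Theorem \ref{Thm4} fails for $p=1$. By a theorem of Bochkarev \cite{Boc75}, every uniformly bounded real orthonormal sequence on $[0,1]$ has an $L^1$ Fourier series which diverges on a set of positive measure. Apply this on the isomorphic space $\Omega\times\mathbb T$ to the functions $\sqrt2\operatorname{Re}(ze_\lambda)$ and $\sqrt2\operatorname{Im}(ze_\lambda)$, listed in pairs. For a real integrable $F$ the coefficients tend to zero, and the sums over complete pairs are $2\operatorname{Re}(z\,s_tf)$, where $f(x)=\int_{\mathbb T}F(x,z)\bar z\,dz$. So the series of some $f\in L^1(\mu)$ diverges on a set of positive measure.
\end{remark}

\section{Estimates at a Single Frequency}\label{S4}

In this section and the next we assume $\rho<1$. For $\xi\in P$ and $n\ge0$, let $A_n^\xi$ be the projection onto the frequencies $\lambda$ with
\[
\lambda_i=\xi_i\quad(i>n),\qquad\lambda_n<_n\xi_n .
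\]
It depends only on the digits of $\xi$ with index $\ge n$. If $\xi\in P_r$, then $\sum_{n<r}A_n^\xi$ projects onto the elements of $P_r$ which precede $\xi$. Therefore
\begin{equation}\label{M}
S^*f\le2\mathcal Mf+\|f\|_1,\qquad\text{where}\quad\mathcal Mf=\sup_{\xi,r}\Big|\sum_{n<r}A_n^\xi f\Big|.
\end{equation}

Put $U_n^\xi g=\bar e_\xi A_n^\xi(e_\xi g)$. This operator is self-adjoint. Its kernel is $\sum_\lambda e_{\lambda-\xi}(x)\overline{e_{\lambda-\xi}(y)}$, summed over at most $N$ translates of $P_n$, none of which contains $\xi$. Hence
\begin{equation}\label{size}
U_n^\xi1=0,\qquad|U_n^\xi(x,y)|\le N|K_n(x,y)|.
\end{equation}
Here $\lambda-\xi=\sum_{i\le n}R^{*i}(\lambda_i-\xi_i)$. If $y'\in I_{n+m}(y)$, it follows that
\[
|(\lambda-\xi)\cdot(\pi y-\pi y')|\lesssim\sum_{i\le n}\sum_{k\ge n+m}\theta^{k-i}\lesssim\theta^m,
\]
and so
\begin{equation}\label{smooth}
|U_n^\xi(x,y)-U_n^\xi(x,y')|\lesssim N^n\theta^m .
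\end{equation}
Write $\Delta_{n,m}=E_{n+m}-E_{n-m}$.

\begin{lemma}\label{Blocks}
After an increase of $\gamma<1$, the following hold uniformly in $\xi$, $n$ and $m$.
\begin{enumerate}
\item The kernel of $U_n^\xi(1-E_{n+m})$ is bounded in modulus by a kernel $H_{n,m}$, independent of $\xi$, whose integrals in either variable are $\lesssim\gamma^m$.
\item $U_n^\xi=\sum_{m\ge1}V_{n,m}^\xi$, where $V^\xi_{n,m}$ has norm $\lesssim\gamma^m$ on $L^1$, $L^2$ and $L^\infty$, commutes with multiplication by functions of level $n-m$, and satisfies $V^\xi_{n,m}=\Delta_{n,m}V^\xi_{n,m}\Delta_{n,m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U=U_n^\xi$. Choose $0<\delta<1$ with $N^\delta\theta<1$, and put $i=\lfloor\delta m\rfloor$. The kernel in (1) is the average of $U(x,y)-U(x,y')$ over $y'\in I_{n+m}(y)$. By (\ref{size}) and (\ref{smooth}) we may take
\[
H_{n,m}(x,y)=\begin{cases}CN^n\theta^m,&y\in I_{n-i}(x),\\
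N|K_n(x,y)|+N\av{|K_n(x,\cdot)|}{I_{n+m}(y)},&y\notin I_{n-i}(x).\end{cases}
\]
By Lemma \ref{Loc}(1), its integrals in either variable are $\lesssim N^i\theta^m+\gamma^i$. This proves (1), with a larger $\gamma$ which we now fix.

For (2), measure operators by the larger of their norms on $L^1$ and on $L^\infty$. This quantity is invariant under adjoints and dominates the $L^2$ norm. Let $U^{(m)}$ have the kernel $U(x,y)1_{I_{n-m}(x)}(y)$. Then $\|U-U^{(m)}\|\lesssim\gamma^m$ by Lemma \ref{Loc}(1). Also
\[
U^{(m)}E_{n-m}g=(U^{(m)}1)\,E_{n-m}g,\qquad|U^{(m)}1|=|(U^{(m)}-U)1|\lesssim\gamma^m .
\]
So $\|UE_{n-m}\|\lesssim\gamma^m$. Together with (1), this gives $\|U(1-\Delta_{n,m})\|\lesssim\gamma^m$, and the same bound holds for the adjoint. Consequently
\[
\|U-\Delta_{n,m}U^{(m)}\Delta_{n,m}\|\lesssim\gamma^m .
\]
Since $\Delta_{n,0}=0$, the operators
\[
V_{n,m}^\xi=\Delta_{n,m}U^{(m)}\Delta_{n,m}-\Delta_{n,m-1}U^{(m-1)}\Delta_{n,m-1}
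\]
have all the stated properties.
\end{proof}

In particular, $V_{n,m}^\xi g(x)$ depends only on the restriction of $\Delta_{n,m}g$ to $I_{n-m}(x)$, and
\begin{equation}\label{local}
|V_{n,m}^\xi g(x)|\lesssim\gamma^m\sup_{I_{n-m}(x)}|\Delta_{n,m}g|.
\end{equation}
For a cylinder $J$ we use the Orlicz norm $\|F\|_{\exp,J}=\inf\{t>0:\av{e^{|F|/t}}J\le2\}$.

\begin{lemma}\label{Exp}
For every cylinder $J$, every $\xi\in P$ and $m\ge1$, and every bounded $g$,
\[
\Big\|\sup_{\ell(J)\le u\le v}\Big|\sum_{u\le n<v}V_{n,m}^\xi g\Big|\Big\|_{\exp,J}\lesssim m\gamma^m\|g\|_\infty .
\]
\end{lemma}

\begin{proof}
Assume $\|g\|_\infty=1$. Every term is $\lesssim\gamma^m$, which disposes of the $m$ terms with $n<\ell(J)+m$. Split the other $n$ into residue classes modulo $2m$.

Within one class, the functions $V^\xi_{n,m}g$ are martingale differences: each is of level $n+m$ and is annihilated by $E_{n-m}$. Let $n'$ be in the class, and let $I$ be a cylinder of level $n'-m$. Summing over the $n\geq n'$ in the class, we get
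\[
\sum_n\int_I|V^\xi_{n,m}g|^2\lesssim\gamma^{2m}\sum_n\int_I|\Delta_{n,m}g|^2\le\gamma^{2m}|I|.
\]
As its jumps are $\lesssim\gamma^m$, the martingale has BMO norm $\lesssim\gamma^m$ on $J$. By the John--Nirenberg inequality for martingales \cite[Chapter III]{Gar73}, its maximal function has $\|\cdot\|_{\exp,J}\lesssim\gamma^m$. Now add over the $2m$ classes.
\end{proof}

The next lemma is a Calder\'on--Zygmund decomposition whose error is controlled for all frequencies at once.

\begin{lemma}\label{CZ}
Let $\alpha\ge\|f\|_1$, and let $O$ be the union of the maximal cylinders $W$ with $\av{|f|}W>\alpha$. For $\eta\in P$, put $g_\eta=\av{f\bar e_\eta}W$ on each $W$, and $g_\eta=f\bar e_\eta$ off $O$. Then $|O|\le\|f\|_1/\alpha$ and $\|g_\eta\|_\infty\le N\alpha$. Moreover there are functions $h_n\ge0$, independent of $\eta$, such that
\[
|A_n^\eta f-e_\eta U_n^\eta g_\eta|\le h_n,\qquad\sum_n\int_{\Omega\setminus O}h_n\lesssim\int_O|f|.
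\]
\end{lemma}

\begin{proof}
The first two assertions are standard. We have $f\bar e_\eta-g_\eta=\sum_Wb_W$, where $b_W$ is supported in $W$, has mean zero, and is bounded by $\beta_W=(|f|+\av{|f|}W)1_W$. Let $k=\ell(W)$. If $n\ge k$, then
\[
|U_n^\eta b_W(x)|\le N\int|K_n(x,y)|\beta_W(y)\,dy .
\]
If $n<k$, then $b_W=(1-E_k)b_W$, and so
\[
|U_n^\eta b_W(x)|\le\int H_{n,k-n}(x,y)\beta_W(y)\,dy .
\]
In both cases the right side is independent of $\eta$, and its integral over $x\notin W$ is $\lesssim\gamma^{|n-k|}\int_W|f|$. Let $h_n$ be the sum of these bounds over $W$.
\end{proof}

\section{Proof of Theorem \ref{Main}(1): Selecting the Frequencies}\label{S5}

\begin{proposition}\label{Dist}
Let $|f|\le1$, $0<\alpha\le1$ and $s\ge1+\log(1/\alpha)$. Then, with $C$ depending only on $(R,B,L)$,
\[
|\{\mathcal Mf>C\alpha s\}|\lesssim\big(e^{-s}+\alpha^{-1}1_{\{\alpha<1\}}\big)\|f\|_1 .
\]
\end{proposition}

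\begin{proof}
We may assume $\alpha\ge\|f\|_1$. Take $O$, $g_\eta$ and $h_n$ from Lemma \ref{CZ}, and discard the set $O\cup\{\sum_nh_n>\alpha\}$. It has measure $\lesssim\|f\|_1/\alpha$, and it is empty if $\alpha=1$. Fix an integer $q$ with $\gamma^q\le\frac14$. For $j\ge0$ put
\begin{equation}\label{par}
\varepsilon_j=2^{-j}\alpha,\qquad m_j=qj,\qquad\text{so that}\qquad\alpha\sum_{m>m_j}m\gamma^m\lesssim\varepsilon_j .
\end{equation}
For a cylinder $I$, let $I^{[j]}$ be the cylinder of level $\max(\ell(I)-2m_j,0)$ which contains it.

\smallskip
\emph{Step 1. The selection.} Fix $j\ge1$. Start with the remainder $\phi=f$, and visit the cylinders level by level, beginning with $\Omega$. At $I$, as long as some $\lambda\in P$ has $c=\av{\phi\bar e_\lambda}I$ with $|c|>\varepsilon_j$, record the pair $(I,\lambda)$ and subtract $\varepsilon_j(c/|c|)e_\lambda1_I$ from $\phi$. Each subtraction lowers $\|\phi\|_2^2$ by at least $\varepsilon_j^2|I|$. So the visit to $I$ ends, and the list $\mathcal A_j$ of all recorded pairs, counted with multiplicity, satisfies
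\[
\sum_{(I,\lambda)\in\mathcal A_j}|I|\le\varepsilon_j^{-2}\|f\|_2^2\le\varepsilon_j^{-2}\|f\|_1 .
\]
The stopping rule at $I$ gives, for every $\xi\in P$,
\begin{equation}\label{greedy}
|\av{f\bar e_\xi}I|\le\varepsilon_j+\varepsilon_j\sum_{(I',\lambda)\in\mathcal A_j,\ I'\supset I}|\av{e_\lambda\bar e_\xi}I|.
\end{equation}

Let $\mathcal N_j=\sum_{(I,\lambda)\in\mathcal A_j}1_{I^{[j]}}$. Since $\alpha^{-1}\le e^s$, there is a constant $a$, depending only on $N$ and $q$, with
\begin{equation}\label{count}
\int\mathcal N_j\le N^{2qj}4^j\alpha^{-2}\|f\|_1\le e^{a(j+s)}\|f\|_1 .
\end{equation}
Put $G_j=e^{(a+1)(j+s)}$, and discard the sets $\{\mathcal N_j>G_j\}$, $j\ge1$. Their total measure is $\lesssim e^{-s}\|f\|_1$. Choose integers $d_j>m_j$ such that
\[
C_0G_j\gamma^{d_j-m_j}\le1,\qquad d_j\lesssim j+s .
\]

\emph{Step 2. Active indices.} For $j\geq1$, call $n\ge0$ \emph{$j$-active} for $(x,\xi)$ if some $(I,\lambda)\in\mathcal A_j$ satisfies
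\[
x\in I^{[j]},\qquad\ell(I)\le n+m_j,\qquad\lambda_i=\xi_i\ \text{ for all }i\ge n+d_j .
\]
If $n$ is $j$-active, so is $n+1$. The property depends on $\xi$ only through its digits of index greater than $n$.

Suppose that $x$ has not been discarded and that $n$ is not $j$-active for $(x,\xi)$. We claim that
\begin{equation}\label{small}
|\av{f\bar e_\xi}I|\le2\varepsilon_j\quad\text{and}\quad|\av{g_\xi}I|\le2\varepsilon_j\qquad\text{if }\ell(I)\le n+m_j\text{ and }x\in I^{[j]}.
\end{equation}
The two conditions on $I$ pass to every $I'\supset I$. So the sum in (\ref{greedy}) has at most $G_j$ terms, and each $\lambda$ in it differs from $\xi$ at an index $\ge n+d_j\ge\ell(I)+d_j-m_j$. Lemma \ref{Loc}(2) now gives the first bound. The second follows, because $\av{g_\xi}I=\av{f\bar e_\xi}{I'}$, where $I'$ is either $I$ or a cylinder $W\supset I$ from Lemma \ref{CZ}.

Observe that (\ref{small}) applies to every $I$ with $\ell(I)\le n+m_j$ such that $I$ or its parent meets $I_{n-m_j}(x)$, since then $I^{[j]}\supset I_{n-m_j}(x)$. By (\ref{local}) and (\ref{par}), we obtain
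\begin{equation}\label{one}
|U_n^\xi g_\xi(x)|\lesssim\sum_{m\le m_j}\gamma^m\varepsilon_j+\sum_{m>m_j}\gamma^m\alpha\lesssim\varepsilon_j .
\end{equation}
For $j=0$, (\ref{one}) holds with no condition on $n$.

\smallskip
\emph{Step 3. One maximal function for each recorded pair.} Let $j\ge0$ and $(I,\lambda)\in\mathcal A_{j+1}$. Put $J=I^{[j+1]}$ and $g=g_\lambda$. We define a stopped version $g'$ of $g$.

If $j=0$, or if $|\av gJ|>2\varepsilon_j$, let $g'=0$. Otherwise, consider the maximal cylinders $Y\subset J$ which have a child $Y'$ with $|\av g{Y'}|>2\varepsilon_j$. Let $g'=\av gY$ on each $Y$, let $g'=g$ on the rest of $J$, and let $g'=0$ off $J$. In every case $\|g'\|_\infty\le2\varepsilon_j$. Define
\[
T_n=\sum_{m\le m_j}V^\lambda_{n,m}g'+\sum_{m>m_j}V^\lambda_{n,m}g,\qquad F_{I,\lambda}=\sup_{\ell(J)\le u\le v}\Big|\sum_{u\le n<v}T_n\Big|.
\]
By Lemma \ref{Exp} and (\ref{par}), $\|F_{I,\lambda}\|_{\exp,J}\le C_1\varepsilon_j$ for a constant $C_1$. Discard the set
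\[
\{x\in J:F_{I,\lambda}(x)>C_1\varepsilon_j\log G_{j+1}\},
\]
which has measure at most $2|J|/G_{j+1}$. By (\ref{count}), these sets have total measure $\lesssim e^{-s}\|f\|_1$, taken over all $j$ and all pairs.

Now let $x\in J$ be a point which has not been discarded, and let $n\ge\ell(J)+m_j$. If $j\geq1$, assume also that $n$ is not $j$-active for $(x,\lambda)$. Then
\begin{equation}\label{agree}
T_n(x)=U_n^\lambda g_\lambda(x).
\end{equation}
This is trivial for $j=0$. For $j\ge1$, (\ref{small}) shows that $|\av gJ|\le2\varepsilon_j$, and that no $Y$ of level less than $n+m_j$ meets $I_{n-m_j}(x)$. Hence $E_kg'=E_kg$ on $I_{n-m_j}(x)$ whenever $|k-n|\le m_j$. It follows that $V^\lambda_{n,m}g'(x)=V^\lambda_{n,m}g(x)$ for $m\le m_j$, which proves (\ref{agree}).

\smallskip
\emph{Step 4. Summation.} Let $x$ lie outside all the discarded sets, and fix $\xi$ and $r$. Suppose that $n$ is not $j$-active for $(x,\xi)$ for any $j$. Then the same is true for $(x,\eta)$, for each frequency $\eta$ of $A_n^\xi$. By (\ref{small}) with $I=\Omega$, we get $\hat f(\eta)=0$. So $A_n^\xi f=0$, and such $n$ may be ignored.

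For $j\ge0$, let $Z_j$ be the set of $n<r$ which are $(j+1)$-active for $(x,\xi)$, but not $i$-active for any $1\le i\le j$. These sets are intervals, and they partition the remaining indices. Let $u$ be the first element of a nonempty $Z_j$, and let $(I,\lambda)\in\mathcal A_{j+1}$ be a pair which makes $u$ active. Then $x\in J=I^{[j+1]}$ and $\ell(J)\le u$.

For the $n\in Z_j$ with $n<u+d_{j+1}$, we replace $A_n^\xi f(x)$ by $e_\xi(x)U_n^\xi g_\xi(x)$. By (\ref{one}), these terms contribute $\lesssim d_{j+1}\varepsilon_j$.

For the $n\in Z_j$ with $n\ge u+d_{j+1}$, the frequencies $\lambda$ and $\xi$ agree at all indices $\ge n$. So $A_n^\xi=A_n^\lambda$, and we replace $A_n^\xi f(x)$ by $e_\lambda(x)U_n^\lambda g_\lambda(x)$. For these $n$ we have $n\geq\ell(J)+m_j$, and if $j\geq1$, then $n$ is not $j$-active for $(x,\lambda)$. By (\ref{agree}), these terms contribute at most $F_{I,\lambda}(x)\lesssim(j+s)\varepsilon_j$.

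Each $n$ is replaced only once, so the replacements cost at most $\sum_nh_n(x)\le\alpha$ in all. Therefore
\[
\Big|\sum_{n<r}A_n^\xi f(x)\Big|\lesssim\alpha+\sum_{j\ge0}(j+s)2^{-j}\alpha\lesssim\alpha s,
\]
uniformly in $\xi$ and $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(1)]
Apply Proposition \ref{Dist} once with $s=1+\log(1/\alpha)$, and once with $\alpha=1$. For $|f|\le1$ this gives, with some $c>0$,
\begin{equation}\label{hunt}
|\{\mathcal Mf>t\}|\lesssim\|f\|_1\cdot\begin{cases}t^{-1}\log(e/t),&0<t\le1,\\ e^{-ct},&t\ge1.\end{cases}
\end{equation}
In particular $|\{\mathcal Mf>t\}|\le C_pt^{-p}|E|$ whenever $|f|\le1_E$ and $1<p<\infty$. By Marcinkiewicz interpolation and (\ref{M}), $S^*$ is bounded on each of these $L^p$. If $f$ is a finite combination of the $e_\lambda$, then $S_\Gamma f=f$ for all large $\Gamma$. Such $f$ are dense by Lemma \ref{Loc}(3). So the series converges in norm and almost everywhere for every $f\in L^p$.

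The extension to the larger class is Antonov's extrapolation. Use (\ref{hunt}) for $t\geq\|f\|_1$, and the trivial bound $1$ for smaller $t$. By homogeneity we get
\[
\|S^*f\|_{1,\infty}\lesssim\|f\|_1\log\frac{eA}{\|f\|_1}\qquad\text{whenever }|f|\le A,
\]
where $\|h\|_{1,\infty}=\sup_tt\,|\{|h|>t\}|$. Let $f_k$ be the restriction of $f$ to $\{2^{2^{k-1}}<|f|\le2^{2^k}\}$. Treating the cases $\|f_k\|_1\ge4^{-k}$ and $\|f_k\|_1<4^{-k}$ separately, we find
\[
\|S^*f_k\|_{1,\infty}\lesssim2^k\|f_k\|_1+2^{-k}.
\]
We use the inequality $\|\sum_{k\ge1}h_k\|_{1,\infty}\lesssim\sum_{k\ge1}\log(k+2)\|h_k\|_{1,\infty}$ of \cite{Kal81}. For $f\in L\log L\log\log\log L$ the series $\sum_k2^k\log(k+2)\|f_k\|_1$ converges. Hence $S^*(\sum_{k>n}f_k)\to0$ in measure as $n\to\infty$. Since $f-\sum_{k>n}f_k$ is bounded, its series converges to it almost everywhere. The same then follows for $f$.
\end{proof}

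\section{The Model Case Revisited: Even Scales and Matrix Dilation}\label{S6}

We bound $\rho$ by a contraction argument, parallel to the one used for Ruelle's operator in \cite{JoPe98}. Let $X=\pi(\Omega)$, and let $s_L^2$ be the largest eigenvalue of the covariance matrix of the uniform distribution on $L$.

\begin{lemma}\label{Crit}
We have $\rho\le\kappa:=\|R^{-1}\|\big(1+2\pi s_L\sqrt{N-1}\,\diam X\big)$.
\end{lemma}

\begin{proof}
Put $\beta=2\pi s_L\sqrt{N-1}$. For $u\in\mathbb R^\nu$ and $b\in B$, (\ref{had}) gives $\sum_{b'\in B}|\chi_L(u+b-b')|^2=1$. Also
\[
1-|\chi_L(u)|^2=N^{-2}\sum_{l,l'}\big(1-\cos2\pi(l-l')\cdot u\big)\le4\pi^2s_L^2|u|^2 .
\]
By the Cauchy--Schwarz inequality, $\sum_{b'\ne b}|\chi_L(u+b-b')|\le\beta|u|$.

Let $z_k=\pi\tau^kx-\pi\tau^ky$, so that $z_k=x_k-y_k+R^{-1}z_{k+1}$ and $|z_k|\le\diam X$. With the later digits of $y$ held fixed, we obtain
\[
\sum_{y_k\ne x_k}|\chi_L(z_k)|\le\beta\|R^{-1}\|\,|z_{k+1}|,\qquad\sum_{y_k\in B}|\chi_L(z_k)|\,|z_k|\le\kappa|z_{k+1}|.
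\]
Insert (\ref{kernel}) in (\ref{rho}). Apply the first inequality to the sum over $y_0$, and the second to the sums over $y_1,\dots,y_{n-1}$ in turn. The result is $w_n\le\beta\|R^{-1}\|\kappa^{n-1}\diam X\le\kappa^n$.
\end{proof}

\begin{corollary}\label{Even}
Let $R$ be an even integer with $|R|\ge4$, let $b\ne0$, and take $B=\{0,b\}$ and $L=\{0,\frac1{2b}\}$. Then the conclusions of Theorem \textup{\ref{Main}(1)} hold for the sums over $P\cap[-t',t]$, as $t,t'\to\infty$. In particular, Theorem \textup{\ref{Thm4}} holds.
\end{corollary}

\begin{proof}
Here $s_L=1/(4|b|)$ and $\diam X=|bR|/(|R|-1)$, so
\[
\kappa=\frac1{|R|}+\frac\pi{2(|R|-1)}\le\frac14+\frac\pi6<1 .
\]
Define $l<_nl'$ to mean $R^nl<R^nl'$. Since $\sum_{i<n}|R|^i<|R|^n$, the order $\prec$ is the order of the real line.
\end{proof}

Dai \cite{Dai12} showed that a Bernoulli convolution has a spectrum only when its contraction ratio is the reciprocal of an even integer. The ratio $\frac12$ gives Lebesgue measure. So every Bernoulli convolution which has a spectrum has one for which the Carleson--Hunt theorem holds.

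\begin{corollary}
Let $(R,B,L)$ satisfy \textup{(\ref{comp})--(\ref{had})}. Then the conclusions of Theorem \textup{\ref{Main}(1)} hold for $(rR,B,L)$, for all sufficiently large integers $r$.
\end{corollary}

\begin{proof}
The axioms are preserved, $\diam X$ stays bounded, and $\|(rR)^{-1}\|\to0$.
\end{proof}

\begin{example}
The Eiffel Tower of \cite{JoPe98} has $R=rI$ in $\mathbb R^3$. The set $B$ consists of $0$ and the halves of the coordinate vectors, and $L=\{(0,0,0),(1,1,0),(1,0,1),(0,1,1)\}$. Here $s_L=\frac12$ and $\kappa\le\frac1r+\frac{\pi\sqrt{3/2}}{r-1}$. So Theorem \ref{Main}(1) applies for all even $r\ge6$.
\end{example}

\section{Divergence: Growing Kernels and Other Spectra}\label{S7}

\begin{proof}[Proof of Theorem \ref{Main}(2)]
Choose an integer $a\geq1$ with $N\theta^a\le1$, and take $1<p\le2$ with $N^{(1+a)(1-1/p)}<\rho$. Pick $y$ with $\int|K_n(x,y)|\,dx\ge w_n-1$, and let $I=I_{n+an}(y)$. As in (\ref{smooth}), $|K_n(x,y)-K_n(x,y')|\lesssim1$ for $y'\in I$. So $f_n=|I|^{-1}1_I$ satisfies
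\[
\|Q_nf_n\|_1\ge w_n-C,\qquad\|f_n\|_p=N^{(1+a)n(1-1/p)}.
\]
Thus the operators $Q_n\colon L^p(\Omega)\to L^1(\Omega)$ are not uniformly bounded.

Suppose that $\sup_n|Q_nf|<\infty$ almost everywhere for every $f\in L^p(\Omega)$. Since $p\le2$, Nikishin's theorem \cite[Chapter VI]{GaRu85} provides a set $E$ of positive measure and a constant $C$ such that
\[
|E\cap\{\sup_n|Q_nf|>t\}|\le Ct^{-p}\|f\|_p^p\qquad(f\in L^p,\ t>0).
\]
For $0\neq\lambda\in P_k$, the function $e_\lambda$ has mean zero in the first $k$ coordinates. Hence (\ref{kernel}) gives $Q_{n+k}(f\circ\tau^k)=(Q_nf)\circ\tau^k$. Apply Nikishin's inequality to $f\circ\tau^k$ and let $k\to\infty$. As $\tau$ is mixing, we obtain
\[
|E|\cdot|\{|Q_nf|>t\}|\le Ct^{-p}\|f\|_p^p
\]
for all $n$. Since $p>1$, this makes the $Q_n$ uniformly bounded from $L^p$ to $L^1$, a contradiction.

So some $f\in L^p(\Omega)$ has $\sup_n|Q_nf|=\infty$ on a set of positive measure. Its conditional expectation given $\pi$ lies in $L^p(\mu)$ and has the same Fourier coefficients.
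\end{proof}

We now show that Theorem \ref{Thm4} is a property of the spectrum, and not only of the measure. The construction uses the freedom to move frequencies by high powers of $4$, as in \cite{DHS09}.

\begin{theorem}
The measure $\mu$ of Section \textup{\ref{S2}} has a spectrum $\Lambda\subset\mathbb N_0$ such that, for some $f\in L^2(\mu)$, the sums $\sum_{\lambda\in\Lambda,\,\lambda\le t}\hat f(\lambda)e_\lambda$ are unbounded in $t$ at almost every point.
\end{theorem}

\begin{proof}
Let $\hat\mu(t)=\int e_t\,d\mu$, so that $|\hat\mu(t)|=\prod_{i\ge0}|\cos(\pi t/(2\cdot4^i))|$. Put $c=\min_{[0,3/4]}|\hat\mu|>0$ and $\beta=|\hat\mu(2)|>0$.

Factor $e_\lambda=u_\lambda\cdot(e_{4^{-m}\lambda}\circ\tau^m)$, where $u_\lambda$ is of level $m$. Call a set of $2^m$ integers \emph{$m$-complete} if its functions $u_\lambda$ are orthonormal. Adding multiples of $4^m$ to the elements preserves this property. We will construct increasing $m_k$-complete sets $\Lambda_k\subset\mathbb N_0$, with $m_k\to\infty$, such that
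\begin{equation}\label{equi}
|\hat\mu(4^{-m_k}\lambda)|\ge c^2\qquad(\lambda\in\Lambda_k).
\end{equation}
Their union $\Lambda$ is then a spectrum, by a criterion of Strichartz \cite{Str00}. Indeed, the $e_\lambda$ are orthonormal, and $\sum_{\lambda\in\Lambda_k}|\hat g(\lambda)|^2\ge c^4\|g\|_2^2$ for $g$ of level $m_k$. The projection onto their span is therefore bounded below, so it is the identity.

By the theorem of Olevskii and Ul'yanov \cite[Chapter III]{Ole75}, every complete orthonormal system on a nonatomic standard probability space has an $L^2$ Fourier series which, after rearrangement, diverges unboundedly almost everywhere. (The proof reproduces the Haar system by disjoint blocks, and works for real or complex scalars.) Apply this to $\{e_\eta:\eta\in P\}$. For each $k$ we obtain distinct $\eta_1,\dots,\eta_r\in P\setminus\{0\}$ and coefficients with $\sum|c_i|^2\le1$ such that
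\begin{equation}\label{large}
\max_v\Big|\sum_{i\le v}c_ie_{\eta_i}\Big|>\beta^{-1}(4^k+2^k)
\end{equation}
outside a set of measure $2^{-k}$.

Start with $m_0=0$ and $\Lambda_0=\{0\}$. Given $\Lambda_k\ni0$, choose $m=m_{k+1}>m_k$ so large that $\max\Lambda_k\le4^m/6$ and all the $\eta_i$ lie in $P_{m-m_k}$. The set $\Lambda_k+4^{m_k}P_{m-m_k}$ is $m$-complete, contains $\Lambda_k$, and lies in $[0,4^m/2]$. Form $\Lambda_{k+1}$ from it by replacing each $4^{m_k}\eta_i$ with
\[
\lambda_{k,i}=4^{m_k}\eta_i+2\cdot4^{n_i},\qquad m\le n_1<\dots<n_r .
\]
Condition (\ref{equi}) persists, because for $0\le t\le\frac12$ and integers $d\ge0$,
\[
|\hat\mu(t+2\cdot4^d)|\ge|\hat\mu(t)|\,|\hat\mu(\tfrac12+4^{-d-1}t)|\ge c^2 .
\]

It remains to choose the $n_i$. We have $e_{\lambda_{k,i}}=(e_{\eta_i}\circ\tau^{m_k})\psi_i$ with $\psi_i=e_2\circ\tau^{n_i}$. As $n_1$ and the gaps $n_{i+1}-n_i$ tend to infinity, the joint distribution of $\tau^{m_k}x,\psi_1,\dots,\psi_r$ tends to the product of the marginals. In this limit, fix the first variable at a point where (\ref{large}) holds, and let $v$ attain the maximum. Then $\sum_{i\le v}c_ie_{\eta_i}\psi_i$ has variance at most $1$, and its mean has modulus greater than $4^k+2^k$. By Chebyshev's inequality, its modulus exceeds $4^k$ with probability at least $1-4^{-k}$. So we can choose the $n_i$ such that
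\[
\max_v\Big|\sum_{i\le v}c_ie_{\lambda_{k,i}}\Big|>4^k
\]
outside a set of measure $3\cdot2^{-k}$, and such that $\lambda_{k,1}>\max\Lambda_k$.

Let $f=\sum_k2^{-k}\sum_ic_{k,i}e_{\lambda_{k,i}}\in L^2(\mu)$, where $c_{k,i}$ are the coefficients used at stage $k$. The frequencies $\lambda_{k,i}$ increase in the order written. By the Borel--Cantelli lemma, at almost every point the partial sums oscillate by more than $2^k$ within the $k$th block, for all large $k$.
\end{proof}

\section{Block Sums: No Restriction on the Kernels}\label{S8}

When $\rho>1$, Theorem \ref{Main}(2) shows that even the block sums fail to converge for small $p>1$. In $L^2$, completeness alone is enough for them.

\begin{theorem}
Let $(R,B,L)$ satisfy \textup{(\ref{comp})--(\ref{had})}, and suppose that $P$ is a spectrum for $\mu$. Then $Q_nf\to f$ almost everywhere for every $f\in L^2(\mu)$.
\end{theorem}

\begin{proof}
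Let $Y$ be the closure of $\bigcup_kR^{*-k}P_k$, which is compact. By completeness and Dini's theorem,
\[
\delta_m:=\sup_{t\in Y}\|(1-Q_m)e_{-t}\|_2\longrightarrow0 .
\]
Set $\delta_m=1$ for $m<0$. For $\lambda\in P_k$ and $\eta\in P$ we have
\[
e_{\lambda+R^{*k}\eta}=u_\lambda\cdot\big((e_te_\eta)\circ\tau^k\big),\qquad t=R^{*-k}\lambda\in Y,
\]
where the $u_\lambda$ form an orthonormal basis for the functions of level $k$. Expanding in this basis gives the following bounds on $L^2(\Omega)$, the second for $i\geq0$:
\begin{equation}\label{two}
\|(1-Q_{k+m})E_k\|\le\delta_m,\qquad\|(1-E_{k+i})Q_k\|\le\sup_{t\in Y}\|(1-E_i)e_t\|_2\lesssim\theta^i .
\end{equation}

We show that $\delta_m$ decays geometrically. For $t\in Y$, write $g=(1-Q_n)e_{-t}$ as $E_ng+\sum_{i\ge1}(E_{n+i}-E_{n+i-1})g$. The $i$th term, $i\geq0$, is of level $n+i$ and has norm at most $\min(\delta_n,C\theta^i)$. Since $(1-Q_{n+m})e_{-t}=(1-Q_{n+m})g$ for $m\geq0$, we obtain
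\[
\delta_{n+m}\le\sum_{i\ge0}\delta_{m-i}\min(\delta_n,C\theta^i).
\]
Fix $n\geq1$ with $\sum_i\theta^{-i/2}\min(\delta_n,C\theta^i)\le\frac12$, and put $\gamma=\max(\theta^{1/2},2^{-1/n})$. By induction, $\delta_m\le\gamma^{m-n}$ for all $m$.

Now (\ref{two}) gives $\|(Q_n-E_n)(E_{k+1}-E_k)\|\lesssim\gamma^{|n-k|}$ for all $n,k\geq0$, while $(Q_n-E_n)1=0$. By Young's inequality for sequences,
\[
\sum_n\|(Q_n-E_n)f\|_2^2\lesssim\|f\|_2^2 .
\]
Hence $Q_nf-E_nf\to0$ almost everywhere, and the martingale convergence theorem finishes the proof.
\end{proof}

Two questions are left open. We do not know whether the conclusions of Theorem \ref{Main}(1) hold for every complete system with $\rho=1$; this class contains ordinary Fourier series. Nor do we know whether, for a complete system with $\rho>1$, the full series of every $L^2$ function converges almost everywhere.

\begin{thebibliography}{JoPe98}

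\bibitem[Ant96]{Ant96} N. Yu. Antonov, \emph{Convergence of Fourier series}, East J. Approx. \textbf{2} (1996), 187--196.

\bibitem[Bil67]{Bil67} P. Billard, \emph{Sur la convergence presque partout des s\'eries de Fourier--Walsh des fonctions de l'espace $L^2(0,1)$}, Studia Math. \textbf{28} (1967), 363--388.

\bibitem[Boc75]{Boc75} S. V. Bochkarev, \emph{A Fourier series in an arbitrary bounded orthonormal system that diverges on a set of positive measure}, Math. USSR-Sb. \textbf{27} (1975), 393--405.

\bibitem[Car66]{Car66} L. Carleson, \emph{On convergence and growth of partial sums of Fourier series}, Acta Math. \textbf{116} (1966), 135--157.

\bibitem[Dai12]{Dai12} X.-R. Dai, \emph{When does a Bernoulli convolution admit a spectrum?}, Adv. Math. \textbf{231} (2012), 1681--1693.

\bibitem[DHL19]{DHL19} D. E. Dutkay, J. Haussermann, and C.-K. Lai, \emph{Hadamard triples generate self-affine spectral measures}, Trans. Amer. Math. Soc. \textbf{371} (2019), 1439--1481.

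\bibitem[DHS09]{DHS09} D. E. Dutkay, D. Han, and Q. Sun, \emph{On the spectra of a Cantor measure}, Adv. Math. \textbf{221} (2009), 251--276.

\bibitem[DHS14]{DHS14} D. E. Dutkay, D. Han, and Q. Sun, \emph{Divergence of the mock and scrambled Fourier series on fractal measures}, Trans. Amer. Math. Soc. \textbf{366} (2014), 2191--2208.

\bibitem[DLT26]{DLT26} J. de Dios Pont, L. Liehr, and M. A. Taylor, \emph{Cantor measures with odd base do not admit Fourier frames}, arXiv:2607.08656.

\bibitem[Fig90]{Fig90} T. Figiel, \emph{Singular integral operators: a martingale approach}, Geometry of Banach Spaces (Strobl, 1989), Cambridge Univ. Press, 1990, pp. 95--110.

\bibitem[Gar73]{Gar73} A. M. Garsia, \emph{Martingale Inequalities: Seminar Notes on Recent Progress}, Benjamin, 1973.

\bibitem[GaRu85]{GaRu85} J. Garc\'{\i}a-Cuerva and J. L. Rubio de Francia, \emph{Weighted Norm Inequalities and Related Topics}, North-Holland, 1985.

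\bibitem[Hun68]{Hun68} R. A. Hunt, \emph{On the convergence of Fourier series}, Orthogonal Expansions and their Continuous Analogues, Southern Illinois Univ. Press, 1968, pp. 235--255.

\bibitem[JoPe98]{JoPe98} P. E. T. Jorgensen and S. Pedersen, \emph{Dense analytic subspaces in fractal $L^2$-spaces}, J. Anal. Math. \textbf{75} (1998), 185--228.

\bibitem[Kal81]{Kal81} N. J. Kalton, \emph{Convexity, type and the three space problem}, Studia Math. \textbf{69} (1981), 247--287.

\bibitem[LaWa02]{LaWa02} I. {\L}aba and Y. Wang, \emph{On spectral Cantor measures}, J. Funct. Anal. \textbf{193} (2002), 409--420.

\bibitem[Ole75]{Ole75} A. M. Olevskii, \emph{Fourier Series with Respect to General Orthogonal Systems}, Springer, 1975.

\bibitem[PaAi23]{PaAi23} W.-Y. Pan and W.-H. Ai, \emph{Divergence of mock Fourier series for spectral measures}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{153} (2023).

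\bibitem[Sjo69]{Sjo69} P. Sj\"olin, \emph{An inequality of Paley and convergence a.e. of Walsh--Fourier series}, Ark. Mat. \textbf{7} (1969), 551--570.

\bibitem[Str00]{Str00} R. S. Strichartz, \emph{Mock Fourier series and transforms associated with certain Cantor measures}, J. Anal. Math. \textbf{81} (2000), 209--238.

\bibitem[Str06]{Str06} R. S. Strichartz, \emph{Convergence of mock Fourier series}, J. Anal. Math. \textbf{99} (2006), 333--353.

\bibitem[TaWu26]{TaWu26} M.-W. Tang and Z.-Y. Wu, \emph{Almost everywhere convergence of mock Fourier series for the middle-fourth Cantor measure}, arXiv:2607.27796.

\end{thebibliography}
\end{document}
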